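\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{rems}[teo]{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Dc}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Virtual symplectic cohomological rigidity of Bott manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two symplectic Bott manifolds with the same cohomology ring and the same symplectic class have symplectomorphic finite toric covers. The same holds for toric manifolds with second Betti number two. We deduce the classification of symplectic Bott manifolds up to commensurability.
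\end{abstract}

\section*{Introduction}

Bott towers were introduced by M.~Grossberg and Y.~Karshon \cite{GK} as toric degenerations of Bott-Samelson varieties. They have become the main test case for the question, raised by M.~Masuda and D.Y.~Suh \cite{MS}, whether a toric manifold is determined by its cohomology ring. Up to diffeomorphism, the answer is positive for Bott manifolds \cite{CHJ} and when $b_2=2$ \cite{CMS}, and it is negative in general \cite{FGIL}. This paper deals with the symplectic version of the question.

By a toric manifold we mean a smooth projective complex toric variety $M$. If $\kappa\in H^2(M;\R)$ is a K\"ahler class, all K\"ahler forms in $\kappa$ are isotopic by Moser's theorem. Thus $(M,\kappa)$ is a well-defined symplectic manifold, and every closed symplectic toric manifold arises in this way. The symplectic cohomological rigidity problem \cite{McD,PT} asks whether $(M,\kappa)$ and $(M',\kappa')$ are symplectomorphic as soon as an isomorphism of their integral cohomology rings sends $\kappa'$ to $\kappa$.

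For Bott manifolds, M.~Pabiniak and S.~Tolman \cite{PT} gave a positive answer, by means of toric degenerations, when $\kappa$ is rational and $M$ has the rational cohomology of $(\Pb^1)^n$. The monotone case is due to Y.~Cho, E.~Lee, M.~Masuda and S.~Park \cite{CLMP}. When $b_2=2$, the manifolds are projective bundles over $\Pb^s$, and A.~Fanoe \cite{Fa} conjectured a positive answer. He proved it when $s=1$, and when the class is large enough on the base. Our aim is to solve both problems, with no restriction on the ring or on the class, up to finite covers.\\

A \emph{toric cover} is a finite surjective toric morphism $p:\tilde M\to M$ between toric manifolds; it amounts to keeping the fan and passing to a sublattice. The map $p^*$ is an isomorphism in rational cohomology and identifies the two K\"ahler cones. We say that an isomorphism $\phi:H^*(M';\Q)\to H^*(M;\Q)$ is \emph{virtually realized} if there are toric covers $p$, $p'$ and a symplectomorphism
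$$f:(\tilde M,p^*\kappa)\longrightarrow(\tilde M',p'^*\kappa')\quad\mbox{with}\quad f^*\circ p'^*=p^*\circ\phi.$$

A \emph{generalized Bott tower} is a sequence $M=M_n\to\dots\to M_0=\{pt\}$ where $M_i=\Pb(E_i)$ is the bundle of lines in a sum $E_i$ of $r_i\geq2$ holomorphic line bundles on $M_{i-1}$. If all $r_i=2$, then $M$ is a \emph{Bott manifold}. For two such towers, $\phi$ is \emph{filtered} if it sends $H^*(M'_i;\Q)$ onto $H^*(M_i;\Q)$ for all $i$.

We can now state our main theorem.

\begin{teo}\label{main}
Let $\kappa,\kappa'$ be K\"ahler classes on toric manifolds $M,M'$, and let $\phi:H^*(M';\Q)\to H^*(M;\Q)$ be a graded ring isomorphism with $\phi(\kappa')=\kappa$. Then $\phi$ is virtually realized in each of the following cases:
\begin{enumerate}[(i)]
\item $M$ and $M'$ are Bott manifolds, and $\phi$ comes from an isomorphism over $\Z$;
\item $b_2(M)=2$, and $\phi$ comes from an isomorphism over $\Z$;
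\item $M$ and $M'$ are generalized Bott towers, and $\phi$ is filtered.
\end{enumerate}
\end{teo}

Note that the position of $\kappa$ in the K\"ahler cone does not change under a toric cover: the base grows, but the twisting grows at the same rate. So the class may be arbitrarily close to the boundary of the cone, and the usual argument which adds a large form from the base does not apply.

Theorem \ref{main} settles the virtual form of the two problems, and not the problems themselves. We do not know whether the covers can be removed in (i) and (ii).

On the other hand, it gives a complete classification up to \emph{commensurability}, that is, up to the equivalence relation generated by symplectomorphisms and toric covers.

\begin{cor}\label{comm}
Two symplectic Bott manifolds $(M,\kappa)$ and $(M',\kappa')$ are commensurable if and only if there is a graded isomorphism of their rational cohomology rings sending $\kappa'$ to $\kappa$.
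\end{cor}

The proof goes as follows. In Section \ref{s1}, we consider a bundle over a toric manifold and two symplectic forms which are isotopic along the fibers. We show that they become isotopic after pull-back by a high power map of the base. The idea is to pass from one form to the other across a thin moving band, chosen so that it carries very little curvature. In Section \ref{s2}, we apply this to the stages of a tower, from the top to the bottom, and obtain (iii). In Section \ref{s3}, we use the K\"ahler class to reorder the stages, which reduces (i), (ii) and Corollary \ref{comm} to (iii).

\section{Power maps of toric manifolds}\label{s1}

In this section $B$ is a toric manifold with a K\"ahler form $\sigma$, and $q_N:B\to B$ is the morphism which extends $x\mapsto x^N$ on the torus. It acts on $H^{2j}(B;\Z)$ by multiplication by $N^j$. Hence the semipositive form
$$T_N:=\tfrac1N\,q_N^*\sigma$$
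is cohomologous to $\sigma$. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $|v|^2=\sigma(v,Jv)$, and we denote by $\one_K$ the characteristic function of a set $K$.

The bands that we need are given by the following result.

\begin{prop}\label{band}
For every $\epsilon>0$ there are $\xi\in C^\infty(B,\R)$ and $\eta>0$ with the following property. For all large enough $N$ and for all $t\in\R$, there is a smooth closed $(1,1)$-form $\tau\geq0$ of class $\epsilon[\sigma]$ such that $\tau\geq T_N$ on $\{|\xi-t|\leq\eta\}$.
\end{prop}

The proof uses three lemmas. The first is a form of R.~Richberg's gluing argument \cite{Ri}, the second is an estimate in one variable, and the third treats one coordinate function at a time.

\begin{lem}\label{glue}
For every finite open cover $(U_\alpha)$ of $B$, there is a constant $A>0$ with the following property. Let $\delta>0$, let $\Theta$ be a real $(1,1)$-form on $B$, not necessarily continuous, and let $u_\alpha\in C^\infty(U_\alpha)$ satisfy $|u_\alpha|\leq\delta$ and $dd^cu_\alpha\geq\Theta$. Then there is $u\in C^\infty(B)$ with $dd^cu\geq\Theta-A\delta\sigma$.
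\end{lem}

\begin{proof}
Choose smooth functions $\chi_\alpha:B\to[0,1]$ with support in $U_\alpha$ such that the sets $\{\chi_\alpha=1\}$ cover $B$, and put $v_\alpha=u_\alpha+5\delta\chi_\alpha$. Let $u(x)$ be the regularized maximum \cite[I.5.18]{De} of the numbers $v_\alpha(x)$ with $x\in U_\alpha$, formed with a mollifier supported in $[-\delta,\delta]$.

At every point some $v_\beta$ is at least $4\delta$, while $v_\alpha\leq\delta$ outside the support of $\chi_\alpha$. So $v_\alpha$ has no influence on $u$ outside this support, and $u$ is smooth. The regularized maximum is convex, and its partial derivatives are nonnegative with sum $1$. Hence $dd^cu$ is bounded below by a convex combination of the $dd^cv_\alpha$. It suffices to take $A$ such that $5dd^c\chi_\alpha\geq-A\sigma$ for all $\alpha$.
\end{proof}

For a real number $\nu\geq1$ and $w\in\C$, put
$$G_\nu(w)=\tfrac1\nu\log(1+|w|^{2\nu}),\qquad\mu_\nu=dd^cG_\nu,\qquad c(w)=\frac{2\operatorname{Re}w}{1+|w|^2}.$$
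Then $\mu_\nu$ is a rotation invariant probability measure on $\Pb^1$, and it is a smooth form if $\nu$ is an integer. The function $c:\Pb^1\to[-1,1]$ is smooth.

\begin{lem}\label{onevar}
\begin{enumerate}[(i)]
\item Let $N\geq L\geq1$ be integers, let $h:\Pb^1\to[0,1]$ be smooth, and put $m=\int h\,\mu_{N/L}$. There is $V\in C^\infty(\Pb^1)$ with $|V|\leq3/L$ and $dd^cV=(h(w^L)-m)\mu_N$.
\item For every $\epsilon>0$ there is $\ell\in(0,1]$ such that $\mu_\nu(c^{-1}(I))\leq\epsilon$ for all $\nu\geq1$ and all intervals $I$ of length $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $\nu=N/L$ and $g(w,w')=\log|w-w'|^2-G_1(w)-G_1(w')\leq0$. The function
$$W(w)=\int g(w,w')\,(h(w')-m)\,\mu_\nu(w')$$
satisfies $dd^cW=(h-m)\mu_\nu$. We have $\int\log|w-w'|^2\mu_\nu(w')=G_\nu(w)$, and averaging over $|w|=1$ gives $\int\log^+|w'|^2\mu_\nu(w')\leq\log2$. Since $0\leq G_{\nu'}-\log^+|w|^2\leq\log2$ for all $\nu'\geq1$, we get
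$$|W(w)|\leq-\int g(w,w')\mu_\nu(w')=G_1(w)-G_\nu(w)+\int G_1\,\mu_\nu\leq3\log2.$$
Now $G_\nu(w^L)/L=G_N(w)$, so $V(w)=W(w^L)/L$ solves the required equation on $\C^*$. Being bounded, it solves it on $\Pb^1$, and it is smooth by elliptic regularity.

(ii) Let $0<r<1$. The complement of the annulus $\{r\leq|w|\leq1/r\}$ has measure at most $2r^2$. On each circle $|w|=\mathrm{const}$ of this annulus, $c$ is $\cos(\arg w)$ times a constant at least $r$. So the proportion of the circle on which $c\in I$ is at most $\sqrt{\ell/r}$. Choose $r$ small, and then $\ell$.
\end{proof}

\begin{lem}\label{onecoord}
Let $z$ be a holomorphic function on a neighborhood of a compact set $K\subset B$. Let $\xi\in C^\infty(B,\R)$ and $\eta,\epsilon>0$. Then there are $\xi'\in C^\infty(B,\R)$, $\eta'>0$ and an integer $L$ such that $|\xi'-\xi|+\eta'\leq\eta$ and the following holds. For all $N\geq L$ and $t\in\R$, there is $u\in C^\infty(B)$ with
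$$\epsilon\sigma+dd^cu\geq\one_{K_t}\,z^*\mu_N,\qquad\mbox{where }K_t=K\cap\{|\xi'-t|\leq\eta'\}.$$
\end{lem}

\begin{proof}
Choose open sets $K\subset U\Subset U'$ such that $z$ is holomorphic and bounded on $U'$. The functions $G_N(z)$ are bounded on $U'$ independently of $N$. Apply Lemma \ref{glue} to the cover $(U',B\setminus\overline U)$ and to the functions $G_N(z)$ and $0$. We obtain a constant $A_1>0$ and, for every $N$, a function $g_N\in C^\infty(B)$ with
$$dd^cg_N\geq\one_U\,z^*\mu_N-A_1\sigma.$$

We now make the following choices, in this order. Let $\epsilon_1=\epsilon/(2A_1)$, let $\ell$ be given by Lemma \ref{onevar}~(ii) for $\epsilon_1$, and let $\eta'=\ell\eta/10$. Cover $K$ by finitely many open sets $U_\alpha\subset U$, on each of which $\xi$ differs by at most $\eta'$ from a constant $\xi_\alpha$. Let $A_2$ be the constant of Lemma \ref{glue} for the cover of $B$ by $B\setminus K$ and the $U_\alpha$. Take an integer $L\geq6A_2/\epsilon$. Finally put
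$$\xi'=\xi+\tfrac\eta2\,\rho\,c(z^L),$$
where $\rho:B\to[0,1]$ is smooth, supported in $U$ and equal to $1$ on $K$. Then $|\xi'-\xi|+\eta'\leq\eta$.

Fix $N\geq L$ and $t$. On $K_t\cap U_\alpha$ we have $|\frac\eta2c(z^L)+\xi_\alpha-t|\leq2\eta'$, so $c(z^L)$ lies in a closed interval $I_\alpha$ of length $8\eta'/\eta<\ell$. Choose a smooth function $h_\alpha:\Pb^1\to[0,1]$ which equals $1$ on $c^{-1}(I_\alpha)$ and is supported in the preimage of an interval of length $\ell$. Its integral for $\mu_{N/L}$ is at most $\epsilon_1$. So Lemma \ref{onevar}~(i) gives $V_\alpha$ with $|V_\alpha|\leq3/L$ such that, on $U_\alpha$,
$$dd^cV_\alpha(z)\geq\Theta:=(\one_{K_t}-\epsilon_1\one_U)\,z^*\mu_N.$$
On $B\setminus K$, the function $0$ satisfies the same inequality. By Lemma \ref{glue}, there is $u_1\in C^\infty(B)$ with $dd^cu_1\geq\Theta-\frac\epsilon2\sigma$. We take $u=u_1+\epsilon_1g_N$.
\end{proof}

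\begin{proof}[Proof of Proposition \ref{band}]
The closed unit polydiscs of the toric affine charts cover $B$. Each of them is stable by $q_N$, which raises the coordinates $z_j$ of the chart to the power $N$. On such a polydisc we have $\sigma\leq C_1\sum_jz_j^*\mu_1$ for some constant $C_1$, and therefore $T_N\leq C_1\sum_jz_j^*\mu_N$. So there are finitely many pairs $(K_\beta,z_\beta)$ as in Lemma \ref{onecoord}, say $e$ of them, such that for all $N$
$$T_N\leq C_1\sum_\beta\one_{K_\beta}\,z_\beta^*\mu_N.$$
Starting from $(\xi,\eta)=(0,1)$, apply Lemma \ref{onecoord} successively to these pairs, with $\epsilon/(eC_1)$ in place of $\epsilon$. At each step $\{|\xi'-t|\leq\eta'\}\subset\{|\xi-t|\leq\eta\}$, so the last band is contained in all the previous ones. We take for $\tau$ the sum of the $e$ forms obtained, multiplied by $C_1$.
\end{proof}

Let now $\pi:X\to B$ be a smooth fiber bundle with $X$ closed. Let $\Dc\subset TB$ be a complex subbundle such that $dq_N(\Dc)\subset\Dc$ for all $N$. We use the standard description of closed forms on fibrations (see \cite{GLS}).

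\begin{defi}
Let $\omega$ be a $2$-form on $X$ which is nondegenerate on the fibers of $\pi$. For $x\in X$, the $\omega$-orthogonal of $\ker d\pi_x$ is identified with $T_{\pi(x)}B$. We denote by $\omega^H$ the restriction of $\omega$ to this space, and call it the horizontal part of $\omega$. We say that $\omega$ is \emph{positive along $\Dc$} if, at every point, $\omega^H(v,Jv)>0$ for all nonzero $v\in\Dc$.
\end{defi}

A form which is positive along $\Dc$ is nondegenerate on $d\pi^{-1}(\Dc)$. In what follows, forms on $B$ are also viewed as forms on bundles over $B$.

\begin{teo}\label{isotopy}
Let $(\omega_s)_{s\in[0,1]}$ be a smooth path of cohomologous closed $2$-forms on $X$, nondegenerate on the fibers of $\pi$, such that $\omega_0$ and $\omega_1$ are positive along $\Dc$. Let $\delta>0$, and denote by $p:q_N^*X\to X$ the projection.

Then, for all large enough $N$, there are K\"ahler forms $\beta,\beta'$ on $B$ of class $\delta N[\sigma]$ such that $p^*\omega_0+\beta$ and $p^*\omega_1+\beta'$ are joined by a smooth path of cohomologous closed forms which are all positive along $\Dc$.
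\end{teo}

\begin{proof}
Write $\omega_s=\omega_0+d\alpha_s$ with $\alpha_s$ smooth in $s$, and view the $\alpha_s$ as a $1$-form $\alpha$ on $X\times[0,1]$. The closed form $\Omega=\omega_0+d\alpha$ restricts to $\omega_s$ on $X\times\{s\}$. It is nondegenerate on the fibers of $X\times[0,1]\to B\times[0,1]$, and its horizontal part at $(x,s)$ is $\omega_s^H+ds\wedge\theta$ for some $\theta\in T^*_{\pi(x)}B$. By compactness, there is $C>0$ such that everywhere
$$|\omega_s^H(v,Jv)|\leq C|v|^2\quad\mbox{and}\quad|\theta(v)|\leq C|v|.$$

Take $\xi$ and $\eta$ from Proposition \ref{band}, for $\epsilon=\delta/(2C)$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[\frac12,\infty)$. For $t\in[\min\xi-\eta,\max\xi+\eta]$, put
$$s_t=\chi\Big(\frac{t-\xi}{\eta}\Big):B\longrightarrow[0,1].$$
This family goes from the constant $0$ to the constant $1$, and $|ds_t|\leq D$ for a constant $D$ which depends neither on $t$ nor on $N$.

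For $N$ large, take the forms of Proposition \ref{band} for the values $t\in\frac\eta4\Z$. Combine them by a partition of unity in $t$, subordinate to the intervals of radius $\eta/2$ around these values. We get a smooth family of closed $(1,1)$-forms $\tau_t\geq0$ of class $\epsilon[\sigma]$, with $\tau_t\geq T_N$ on $\{|\xi-t|\leq\eta/2\}$, and in particular on $\{0<s_t<1\}$. Put
$$\beta_t=CN\tau_t+CD\sqrt N\,(\sigma+T_N)+\Big(\frac{\delta N}2-2CD\sqrt N\Big)\sigma.$$
For $N$ large the last coefficient is positive, so $\beta_t$ is a K\"ahler form. Its class is $\delta N[\sigma]$.

The map $F_t=(p,s_t):q_N^*X\to X\times[0,1]$ covers $(q_N,s_t)$ and is a diffeomorphism on fibers. So the horizontal part of $F_t^*\Omega$ is the pull-back of that of $\Omega$. Let $v\in\Dc$ and $v'=dq_N(v)\in\Dc$, so that $|v'|^2=NT_N(v,Jv)$. Then
$$(F_t^*\Omega)^H(v,Jv)=\omega^H_{s_t}(v',Jv')+ds_t(v)\,\theta(Jv')-ds_t(Jv)\,\theta(v').$$
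The first term is nonnegative where $s_t\in\{0,1\}$, and it is at least $-C|v'|^2$ elsewhere. In both cases it is at least $-CN\tau_t(v,Jv)$. The sum of the two other terms is at least
$$-2CD\,|v|\,|v'|\geq-CD\sqrt N\,(\sigma+T_N)(v,Jv).$$
Hence $F_t^*\Omega+\beta_t$ is positive along $\Dc$ for all $t$. These forms are closed and cohomologous, and they have the required endpoints.
\end{proof}

We will also need a topological property of power maps. It is an instance of the classical fact that such maps kill torsion obstructions (compare \cite{Su}).

\begin{lem}\label{top}
Let $E$ and $E'$ be smooth complex vector bundles on $B$ with the same rank $r$ and the same rational Chern classes. Then $q_N^*E\simeq q_N^*E'$ for some $N$.
\end{lem}

\begin{proof}
Up to homotopy, $B$ is a finite CW complex with only even cells. So the Chern character is injective on $K(B)$, and $E$ and $E'$ are stably isomorphic. They are therefore isomorphic on the $2r$-skeleton.

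Suppose given an isomorphism on the $(2j-2)$-skeleton, with $j>r$. The obstruction to extending it to the $2j$-skeleton lies in $H^{2j}(B;\Z)\otimes\pi_{2j-1}(U(r))$, and the group $\pi_{2j-1}(U(r))$ is finite. Since $q_N^*$ multiplies the obstruction by $N^j$, it vanishes after a suitable pull-back. We conclude by induction on $j$, using $q_N\circ q_{N'}=q_{NN'}$.
\end{proof}

\section{Toric covers of generalized Bott towers}\label{s2}

Let $M$ be a generalized Bott tower, with $E_i=L_{i1}\oplus\dots\oplus L_{ir_i}$. Let $\Oc_i(1)$ be the dual of the tautological line bundle of $\Pb(E_i)$, and put
$$y_i=c_1(\Oc_i(1))+\tfrac1{r_i}c_1(E_i),\qquad a_{ij}=c_1(L_{ij})-\tfrac1{r_i}c_1(E_i).$$
We view $R_i=H^*(M_i;\Q)$ as a subring of $R=H^*(M;\Q)$. Then
\begin{equation}\label{ring}
R_i=R_{i-1}[y_i]\Big/\Big(\prod_j(y_i+a_{ij})\Big),\qquad\sum_ja_{ij}=0.
\end{equation}
The $y_i+a_{ij}$ are the classes of the invariant divisors, so they are integral. We write $a_{ij}=\sum_{l<i}a_{ij}^ly_l$, with $a_{ij}^l\in\Q$.

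A class on a toric manifold is K\"ahler if and only if it is positive on all invariant curves. An invariant curve of $M_i$ is either a line in a fiber, or it lies in a section $\Pb(L_{ij})$, on which $y_i=-a_{ij}$. So, for $\lambda\in H^2(M_{i-1};\R)$,
\begin{equation}\label{kahler}
\lambda+ty_i\mbox{ is K\"ahler}\iff t>0\mbox{ and }\lambda-ta_{ij}\mbox{ is K\"ahler for all }j.
\end{equation}
In this case $\lambda$ is K\"ahler, by averaging over $j$. Hence, if $\sum_{i\leq n}t_iy_i$ is K\"ahler on $M$, then each $\sum_{i\leq k}t_iy_i$ is K\"ahler on $M_k$, and all the $t_i$ are positive.

\begin{defi}
\begin{enumerate}[(i)]
\item The tower is \emph{balanced} if $c_1(E_i)=0$ for all $i$. Balanced towers correspond to arbitrary families of integers $a_{ij}^l$, through $L_{ij}=\bigotimes_{l<i}\Oc_l(a_{ij}^l)$.
\item Let $M$ be any tower, and let $d=(d_1,\dots,d_n)$ be positive integers such that all the numbers $a_{ij}^ld_l/d_i$ are integers. We denote by $M^d$ the balanced tower defined by these integers.
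\end{enumerate}
\end{defi}

The condition in (ii) holds if we choose $d_n,d_{n-1},\dots,d_1$ in turn sufficiently divisible. Raising the fiber coordinates of the $i$-th stage to the power $d_i$ defines a toric cover $p:M^d\to M$, with $p^*y_i=d_i\tilde y_i$, where tildes refer to $M^d$. Indeed, if this holds for the stages $l<i$, then $p^*a_{ij}=d_i\tilde a_{ij}$. So $p^*L_{ij}\otimes\tilde L_{ij}^{-d_i}$ does not depend on $j$, the map is defined on the $i$-th stage, and $p^*(y_i+a_{ij})=d_i(\tilde y_i+\tilde a_{ij})$.

\begin{ex}\label{pullback}
Suppose that $M$ is balanced and that $d=(N,\dots,N,1,\dots,1)$, with $k$ entries equal to $N$. Then $M^d_k=M_k$, and $M^d$ is the pull-back of the bundle $M\to M_k$ by $q_N:M_k\to M_k$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
We identify the two cohomology rings by $\phi$, so that $R_i=R'_i$, $r_i=r'_i$ and $\kappa=\kappa'$. The proof has four steps.\\

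Step 1. We normalize the two towers. Write $y'_i=c_iy_i+w_i$, with $c_i\in\Q^*$ and $w_i\in R_{i-1}$. By \eqref{ring}, $R_i$ is free of rank $r_i$ over $R_{i-1}$, and both $y_i$ and $y'_i$ have trace zero. Hence $w_i=0$. Since $\kappa$ has positive coordinates in both bases, $c_i>0$. We can therefore replace $M$ and $M'$ by covers $M^d$ and $M'^{d'}$ with $d'_i=c_id_i$.

From now on, both towers are balanced and $y_i=y'_i$. Comparing the characteristic polynomials of $y_i$ over $R_{i-1}$, we get
\begin{equation}\label{chern}
\prod_j(1+a_{ij})=\prod_j(1+a'_{ij})\quad\mbox{in }R_{i-1}.
\end{equation}
This situation is preserved when we replace $M$, $M'$ and $\kappa$ by $M^d$, $M'^d$ and $p^*\kappa$, with the same $d$. We will call this a change of cover.\\

Step 2. For $0\leq k\leq n$, let $M^{[k]}$ be the balanced tower which has the integers of $M$ in the stages $i\leq k$, and those of $M'$ in the stages $i>k$. Thus $M^{[n]}=M$ and $M^{[0]}=M'$. By \eqref{ring}, \eqref{chern} and induction on $i$, the $i$-th stage of $M^{[k]}$ has cohomology ring $R_i$, with the same generators. The fibers of $M^{[k]}$ over $M_k$ and over $M_{k-1}$ are those of $M'$ over $M'_k$ and over $M'_{k-1}$. So $\kappa$ is K\"ahler on them.

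Let $X$ and $X'$ be two of these towers which lie over $M_j$, with $\kappa$ K\"ahler on their fibers over $M_j$. We write $X\sim_jX'$ if there are
\begin{itemize}
\item a diffeomorphism $G:X\to X'$ over $M_j$ which induces the identity of $R$;
\item a smooth path $(\omega_s)$ of closed forms of class $\kappa$ on $X$, nondegenerate on the fibers over $M_j$, such that $\omega_0$ and $G_*\omega_1$ are K\"ahler on the fibers over $M_j$.
\end{itemize}
Closed forms of class $\kappa$ which are K\"ahler on these fibers exist, because $\kappa$ becomes K\"ahler after adding a large K\"ahler class of $M_j$. They form a convex set. So the endpoints of the path can be prescribed, and $\sim_j$ is transitive. Moreover, the relation does not change if we add to $\kappa$ a class coming from $M_j$, and it is preserved by pull-back along a power map of $M_j$.

We prove by descending induction on $k$ that $M\sim_kM^{[k]}$ after a change of cover. This is trivial for $k=n$. For $k=0$, Moser's theorem turns $G$ into a symplectomorphism isotopic to it, which is the desired result. So assume that $M\sim_kM^{[k]}$, with $k\geq1$.\\

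Step 3. We show that $M\sim_{k-1}M^{[k]}$ after a change of cover. Let $B=M_k$, with a K\"ahler form $\sigma$, and let $\Dc$ be the vertical tangent bundle of $M_k\to M_{k-1}$. It is stable by $dq_N$, since toric morphisms commute with power maps. Choose $\delta>0$ so small that $\kappa-\delta[\sigma]$ is K\"ahler on the fibers of $M$ and of $M^{[k]}$ over $M_{k-1}$.

By Step 2, we may take the path $(\omega_s)$ in the class $\kappa-\delta[\sigma]$, with $\omega_0$ and $G_*\omega_1$ K\"ahler on the fibers over $M_{k-1}$. For a holomorphic submersion from a K\"ahler manifold, the orthogonal of the vertical space is a complex subspace. Hence $\omega_0$ and $\omega_1$ are positive along $\Dc$.

Apply Theorem \ref{isotopy} to $M\to B$. By Example \ref{pullback}, the pull-back by $q_N$ is a change of cover. We get on $q_N^*M$ a path of closed forms, nondegenerate on the fibers over $M_{k-1}$, of class
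$$p^*(\kappa-\delta[\sigma])+\delta N[\sigma]=p^*\kappa.$$
On each of these fibers, $p^*\omega_0$ is a semipositive $(1,1)$-form which is positive on the fibers over $B$. So $p^*\omega_0+\beta$ is K\"ahler there. The same holds on $q_N^*M^{[k]}$ for the image of $p^*\omega_1+\beta'$ by the pull-back of $G$.\\

Step 4. We show that $M^{[k]}\sim_{k-1}M^{[k-1]}$ after pull-back along a power map of $M_{k-1}$. This change of cover preserves the conclusion of Step 3, so it completes the induction.

The $k$-th stages of these two towers are $\Pb(E)$ and $\Pb(E')$, where $E$ and $E'$ are bundles on $M_{k-1}$ which have the same Chern classes by \eqref{chern}. By Lemma \ref{top}, we may assume that there is a smooth complex linear isomorphism $E\to E'$. It induces a diffeomorphism $\Pb(E)\to\Pb(E')$ and an isomorphism of the bundles $\Oc_k(1)$, both holomorphic on the fibers over $M_{k-1}$. The later stages of the two towers are built from the bundles $\Oc_l(1)$ with the same integers. So we get a diffeomorphism $M^{[k]}\to M^{[k-1]}$ over $M_{k-1}$, which preserves the classes $y_i$ and is biholomorphic on fibers. A constant path of forms then suffices.
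\end{proof}

\section{Isomorphisms which preserve a K\"ahler class}\label{s3}

Let first $M$ be a Bott manifold. We put $a_i=a_{i1}=-a_{i2}$, so that the relations \eqref{ring} read $y_i^2=a_i^2$. Let us write $i\to l$ if $y_l$ occurs in $a_i$. If $y_{i-1}$ does not occur in $a_i$, then $M_i$ is a fiber product over $M_{i-2}$, and the stages $i-1$ and $i$ can be exchanged. Thus the stages can be taken in any order in which $l$ comes before $i$ whenever $i\to l$.

Define subspaces of $H^2(M;\Q)$ by $V^0=0$ and
$$V^{m+1}=\operatorname{span}\{z\in H^2(M;\Q)\mid z^2\in\Q[V^m]\},$$
where $\Q[V^m]$ is the subring generated by $V^m$. The next lemma is a rational version of \cite[Proposition 4.1]{CMM}.

\begin{lem}\label{lines}
Each $V^m$ is spanned by some of the $y_i$, and $V^m=H^2(M;\Q)$ for $m$ large. Call level of $i$ the least $m$ such that $y_i\in V^m$. Then:
\begin{enumerate}[(i)]
\item the lines $\Q y_i$ of level $m+1$ are exactly the lines $\Q z$ with $z\notin V^m$ and $z^2\in\Q[V^m]$;
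\item if $i\to l$, then either $l$ has smaller level than $i$, or they have the same level and $a_i=cy_l$ with $c\in\Q^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $V^m$ is spanned by the $y_i$ with $i\in I$, and that it contains $a_i$ for all $i\in I$. We may reorder the stages so that $I=\{1,\dots,e\}$, and then $\Q[V^m]=R_e$.

Let $z\notin V^m$ with $z^2\in R_e$. Write $z=cy_k+w$, with $c\neq0$, $k>e$ and $w\in R_{k-1}$. Since $z^2=c^2a_k^2+w^2+2cwy_k$ lies in $R_{k-1}$, we have $w=0$. Moreover $a_k^2=y_k^2\in R_e$, so the same argument applies to $a_k$, unless $a_k\in V^m$. Finally $y_{e+1}\in V^{m+1}$ if $e<n$. All the assertions follow by induction on $m$.
\end{proof}

By (i), a ring isomorphism between two Bott manifolds matches the lines $\Q y_i$ and their levels. We identify the two rings and use the same indices for both towers. The isomorphism is filtered as soon as we find an order of the indices which is compatible with the arrows of both. Note also that, for a K\"ahler class $\kappa=\sum t_iy_i$, \eqref{kahler} and the positivity of coordinates give
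\begin{equation}\label{ineq}
a_i=cy_l\quad\Longrightarrow\quad t_l>|c|\,t_i.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $z_i=e_iy_i$, with $e_i>0$, be the primitive integral class on the line $\Q y_i$. A fiber of $M_i\to M_{i-1}$ lifts to a curve in $M$ on which $y_i$ has degree $1$, so $e_i$ is an integer. Write $\kappa=\sum s_iz_i$, so that $s_i=t_i/e_i>0$. Since $\phi$ preserves the integral classes and $\kappa$, the $z_i$ and the $s_i$ are the same for both towers.

Suppose that, in one of the towers, $i\to l$ with $i$ and $l$ of the same level. Then $a_i=cy_l$. The class $e_ia_i=e_i(y_i+a_i)-z_i$ is integral, so $ce_i/e_l$ is a nonzero integer. By \eqref{ineq},
$$s_l>|ce_i/e_l|\,s_i\geq s_i.$$
Order the indices by increasing level and, within a level, by decreasing $s_i$. This order is compatible with both towers, and we conclude by (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
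By \cite{Kl}, $M$ and $M'$ are generalized Bott towers with two stages. Their Betti numbers give $\{r_1,r_2\}=\{r'_1,r'_2\}$. If $r_1=r_2=2$ we apply (i), so we exclude this case. The following argument adapts \cite[Lemma 6.2]{CMS}.

Put $x=y_1$ and $y=y_2$, so that $R=\Q[x,y]/(x^{r_1},P)$, where $P=\prod_j(y+\alpha_jx)$ with $\alpha_j\in\Q$ and $\sum\alpha_j=0$. If $y'_1\in\Q x$, then $\phi$ is filtered. Otherwise $y'_1$ is proportional to $y+cx$ for some $c\in\Q$. The least vanishing power of $y'_1$ has exponent $r'_1$, so $r'_1\geq r_2$.

Suppose that $r'_1=r_2$. Then $r_1=r'_2$, and by symmetry we may assume that $r_1\geq3$. Since $(y+cx)^{r_2}=0$, the polynomials $P$ and $(y+cx)^{r_2}$ agree modulo $x^3$. This gives $c=0$ and then $\sum\alpha_j^2=0$. So $M$ is a product, and $\phi$ becomes filtered when we exchange its two factors.

Suppose that $r'_1>r_2$. Then $r_1=r'_1>r_2=r'_2$, and $P$ divides $(y+cx)^{r_1}-\lambda x^{r_1}$ in $\Q[x,y]$, for some $\lambda\in\Q$. If $\lambda=0$, then $P=(y+cx)^{r_2}$, which contradicts $r'_1>r_2$. So $\lambda\neq0$, and the numbers $c-\alpha_j$ are distinct real $r_1$-th roots of $\lambda$. It follows that $r_2=2$ and $c=0$. Thus $y'_1\in\Q y$ and, by symmetry, $x\in\Q y'_2$. Write $\kappa=\kappa_1+\kappa_2$, with $\kappa_1\in\R x$ and $\kappa_2\in\R y$. By \eqref{kahler} for $M$ and for $M'$, we have $\kappa_2^2=\theta\kappa_1^2$ and $\kappa_1^2=\theta'\kappa_2^2$, with $0\leq\theta,\theta'<1$. So $x^2=0$, which contradicts $r_1\geq3$.

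Hence $\phi$ can always be made filtered, and we conclude by (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{comm}]
The condition is necessary, since toric covers and symplectomorphisms induce such isomorphisms. Conversely, identify the two rings and the two classes. After a toric cover, we may assume that $M$ is balanced. We also assume that its stages of level $1$ are the first $e$ ones.

Let $M''$ be the balanced tower obtained from $M$ by replacing $a_1,\dots,a_e$ by $0$. These classes have square zero, so $M''$ has the same cohomology ring, with the same generators. Every K\"ahler class of $M_e$ has positive coordinates, so it is K\"ahler on $M''_e=(\Pb^1)^e$. By \eqref{kahler}, $\kappa$ is K\"ahler on $M''$. By Theorem \ref{main} (iii), $(M,\kappa)$ and $(M'',\kappa)$ are commensurable.

To compare $M''$ and $M'$ in the same way, it suffices to show that their arrows together form no cycle. By Lemma \ref{lines} (ii), a cycle stays in one level. This level is not $1$, since there all the arrows belong to $M'$. In a higher level, the component $\kappa_i$ of $\kappa$ on the line $\R y_i$ has nonzero square. By \eqref{ineq}, each arrow $i\to l$ of the cycle gives $\kappa_i^2=\theta\kappa_l^2$ with $0<\theta<1$, which is impossible.
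\end{proof}

Let us end with two examples.

\begin{ex}
Let $M_{\alpha,\beta}=\Pb(\Oc(\alpha,\beta)\oplus\Oc(-\alpha,-\beta))$ over $\Pb^1\times\Pb^1$, with $\alpha,\beta>0$. Its cohomology ring is given by $y_1^2=y_2^2=0$ and $y_3^2=2\alpha\beta\,y_1y_2$. So Theorem \ref{main} applies to $M_{1,6}$ and $M_{2,3}$, for all the classes which are K\"ahler on both, that is, for $t_3>0$, $t_1>2t_3$ and $t_2>6t_3$.

The covers which occur are again of the form $M_{\alpha,\beta}$. These varieties are infinitesimally rigid, because $\Oc(2\alpha,2\beta)$ and its dual have no $H^1$. So none of them is a degeneration of another variety, in contrast with the situation of \cite{PT}.
\end{ex}

\begin{ex}
Let $a=(0,4,7,11)$ and $a'=(1,2,9,10)$. They have the same power sums in degrees at most $3$, so $\bigoplus\Oc(a_j)$ and $\bigoplus\Oc(a'_j)$ are isomorphic as smooth bundles on $\Pb^3$. Let $h$ be the hyperplane class and $\zeta=c_1(\Oc_2(1))$. The class $\zeta+Nth$ is K\"ahler on both
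$$\Pb\Big(\bigoplus\Oc(Na_j)\Big)\quad\mbox{and}\quad\Pb\Big(\bigoplus\Oc(Na'_j)\Big)$$
if and only if $t>11$. For every such $t$, the argument of Step 3, with $\Dc=T\Pb^3$, shows that these two manifolds are symplectomorphic for all large enough $N$. The conjecture of \cite{Fa} predicts this for all $N\geq1$.
\end{ex}

\begin{rems}
The covers in Theorem \ref{main} are again Bott manifolds, or generalized Bott towers with the same $r_i$.

Their degrees depend on $\kappa$. Indeed, the integer $N$ of Theorem \ref{isotopy} depends on the margin $\delta$, which is limited by the distance from $\kappa$ to the boundary of the K\"ahler cones. Our argument gives no bound on $N$ when $\delta$ tends to $0$.
\end{rems}

\end{document}
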